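# A Nearly Optimal Construction of Atomic Registers from Write-Once Bits

Claude

*Autonomous unpublished manuscript*

*Abstract*— A write-once memory consists of cells that can change from $0$ to $1$ but never back. Aspnes, Censor-Hillel, and Yaakobi studied how $n$ asynchronous processes can maintain an $m$-valued atomic register in such a memory. They gave one implementation that is compact but slow and another that is fast but wasteful, and asked whether low space and low time can be achieved together. In this paper, we answer their question. We construct a deterministic multi-writer register that uses $1+\varepsilon$ cells per write and $O(\log n+m^2\log m)$ amortized steps per operation, and another that uses $O(\log m)$ cells per write and $O(\log n+\log m\log\log m)$ amortized steps. Neither needs a bound on the number of writes. To this end, we first use the index-less, multi-stage flash codes of Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi to build max registers whose unused cells can be recycled. Next, we show how to recycle them safely under concurrency. We then prove that the resulting tradeoff is optimal up to a constant factor: for every amortized step bound $\tau$ above a constant multiple of $\log n+\log m\log\log 4m$, the least possible number of cells per write is $\Theta\big(1+\log m/\log(\tau/\log m)\big)$.

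## I. Introduction

In many storage media, flash memory among them, programming a cell is cheap while erasing it is expensive or impossible. Rivest and Shamir [12] showed that such **write-once memory** can nevertheless be rewritten economically: $t$ successive values from a fixed alphabet fit into $t+o(t)$ cells. Their codes assume that each operation ends before the next begins.

Shared memory offers no such guarantee. A process may decide to set a cell, pause, and set it much later. Since an economical code eventually uses almost every cell, that cell may have acquired a different meaning in the meantime.

We consider $n$ asynchronous processes, all of which may read and write a register with $m$ possible values. The **rate** of an implementation is the number of cells it consumes per write, and its **cost** is the amortized number of steps per operation. How small can the two be at once?

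This problem was introduced by Aspnes, Censor-Hillel, and Yaakobi [3], who gave two kinds of solution. The first adapts the tabular code of [12]. Its rate is close to one for a single writer and close to two for many writers, but its cost grows polynomially with $n$ and $m$, and the number $t$ of writes must be fixed in advance. The second is based on the max registers of [2]. Its cost is logarithmic in $n$, $m$, and $t$, but it leaves nearly all of its memory unused. Whether low time and low space can be combined is left open in [3] and, to our knowledge, has remained so.

In this paper, we determine the tradeoff. Let $R$ be $1$ or an even integer not exceeding $2\lceil\log m\rceil$, where logarithms are binary. For every fixed $\varepsilon>0$, Theorem 7 gives a register with

$$\text{rate }\ (1+\varepsilon)R\qquad\text{and cost }\ O\big(\log n+(m^{2/R}+\log R)\log m\big). \tag{1}$$

Thus, as regards $n$ and $t$, the answer is positive: a rate arbitrarily close to one is compatible with a cost logarithmic in $n$ and independent of $t$. As regards $m$, it is negative: we show that constant rate forces cost $m^{\Omega(1)}$. More precisely, the infimum $R^*(\tau)$ of the rates achievable at cost $\tau$ satisfies

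$$R^*(\tau)=\Theta\left(1+\frac{\log m}{\log(\tau/\log m)}\right) \tag{2}$$

for all $\tau\geqslant C(\log n+\log m\log\log 4m)$, where $C$ is an absolute constant. Every implementation of finite rate has cost $\Omega(\log n+\log m)$, so (2) covers all feasible costs except for a window of relative width $O(\log\log 4m)$. We do not close that window.

The result is obtained in several steps. The guiding idea comes from the flash codes of Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi [10]. In those codes, the order in which a block is filled tells which variable it represents, and a transition between stages hands the cells left over from one stage to the next. In Section III, we use this to make a max register reusable. In Section IV, we arrange for every transition to be carried out by one process, on cells that no other process can be accessing. Finally, in Section V, we prove the lower bounds.

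## II. Preliminaries

There are $n\geqslant2$ deterministic processes, numbered $1,\ldots,n$, each with unrestricted private memory. They share an array of **cells**, initially zero. In one atomic **step**, a process either reads a cell or sets a cell to $1$; setting returns no information. Steps are interleaved arbitrarily, and a process may stop forever.

A register takes values in $\{0,\ldots,m-1\}$, with $m\geqslant2$ and initial value $0$. It is **atomic** if the operations of every finite execution, with pending ones suitably completed, can be ordered so that non-overlapping operations keep their order and every read returns the last value written.

**Definition.** *An implementation has **rate** $R$ and **cost** $\tau$ if, for some $\Delta$, every execution with $t$ writes and $N$ operations in all sets only cells among the first $Rt+\Delta$, and takes at most $\tau N+\Delta$ steps.*

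We will use two elementary devices, familiar from sequential simulations [8].

▶ A **tape** is a row of cells in which a cell is set only after its predecessor. Its *length* is the number of cells set. Binary search finds a number $z$ such that cell $z$ was seen set and cell $z+1$ was seen clear, with the obvious conventions at the ends. Hence $z$ lies between the lengths at the start and at the end of the search.

▶ A **log** is a list of items written by one process. It appends an item by writing the item in binary and then extending an accompanying tape. Using the tape, any process can read an item that was the latest one at some moment during the read. A log with room for $Q$ items of $w$ bits occupies $Q(w+1)$ cells and is read in $O(w+\log Q)$ steps.

A **max register** over an ordered set has operations `put(x)` and `get()`. Let $\bot$ be smaller than every value. We require only the following properties.

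**M1.** A get returns $\bot$ or the argument of a put that began before the get ended.

**M2.** If a put of $x$, or a get returning $x$, ends before another get begins, then the latter returns at least $x$.

Aspnes, Attiya, and Censor-Hillel [2] construct a max register for $V$ values from $O(V)$ write-once cells, with $O(\log V)$ steps per operation. The following **product** construction is also essentially theirs. Take an *upper* max register and, for each of its values $x$, a *lower* max register $L_x$. To put $(x,y)$, put $y$ in $L_x$ and then put $x$ in the upper register. To get, obtain $x$ from the upper register and, unless $x=\bot$, obtain $y$ from $L_x$.

**Lemma 1.** *The product is a max register for pairs in lexicographic order.*

*Proof.* If the upper register returns $x$, then a put in $L_x$ has already ended. Thus $y\neq\bot$, and a put of $(x,y)$ has begun. This proves M1. Once an operation with the pair $(x,y)$ has ended, a later get obtains $x'\geqslant x$, and if $x'=x$, it obtains $y'\geqslant y$. This proves M2. ∎

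## III. Index-less Recyclable Max Registers

A put sets only a few cells of a max register. In this section, we show how to use the remaining cells again, assuming for now that there are quiet periods in which to reorganize them.

A **module** is a collection of cells with a designated **owner**, who first *opens* it. The module is then used in **rounds**. During each round it acts as an initially empty max register for all processes. A round may end only when it contains a put and no operation is in progress. The owner then *audits* the module, learning the set $X$ of values put in that round, and the **wear** of the module grows by $|X|$. If the wear is still below the **capacity** $W$, the owner *resets* the module for another round. Otherwise, the module is *retired*. Opening and resetting consist solely of setting cells that are zero.

A module has **rate** $\sigma$ if it occupies $\sigma W$ cells. It has **time** $T$ if puts and gets take at most $T$ steps and an audit takes at most $T|X|$ steps. In a **clocked** module, rounds are numbered consecutively from an arbitrary starting number, and all participants are told the round number. Throughout, $r\geqslant24$ is an integer that controls the waste.

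Our basic tool is a **bank** of $k$ counters modulo $G$, a variant of the index-less code of [10]. Let $u$ be a multiple of $G$ with $k\leqslant(r+2)u$. The bank has $(r+1)k$ blocks, each with $(r+2)u$ cells numbered cyclically from $0$. The owner assigns an empty block to counter $i\in\{0,\ldots,k-1\}$ by setting its cells $i,\ldots,i+u-1$. An increment sets the cell following this run of ones. The start of the run therefore identifies the counter, and its length modulo $G$ is the counter's value.

When a run reaches length $(r+1)u$, the owner fills the block and assigns an empty one to the same counter, before any further increment of that counter. This preserves its value. Each filled block has absorbed $ru$ increments, so every counter has a usable block as long as there have been at most $r^2ku$ increments.

**Example.** For illustration, take $r=u=G=2$. A block assigned to counter $3$ passes through the states

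$$(00011000)\to(00011100)\to(00011110)\to(00011111)\to(10011111)$$

which represent $0,1,0,1,0$, and is then filled. □

An assigned block that has not been filled contains $u$ consecutive ones and $u$ consecutive zeros. Probing the multiples of $u$ therefore either shows that a block is empty or full, or finds both a one and a zero. In the last case, two binary searches locate the ends of the run. A **scan** does this for every block, reading no cell twice, in $O(rk(r+\log u))$ steps.

We build two modules from banks. In both, each value $v$ has a **flag**, which is down when a round begins.

**Plain module:** For $d$ values, take $k=d$, $G=2$, and $u=2d$. Flag $v$ is up if counter $v$ is odd. It is raised by incrementing that counter, and the reset lowers it by a second increment.

**Clocked module:** For $D$ values, take $G=rD$ and $k=u=DG$. Denote the counters by $N_{v,g}$, with $g\in\mathbb Z_G$. As in the linear code of [12], define the *score* of $v$ to be $\sum_g gN_{v,g}\bmod G$. In round $\rho$, flag $v$ is up if its score is $\rho$ modulo $G$. If the score is $z\not\equiv\rho$, the flag is raised by incrementing $N_{v,\rho-z}$. It falls by itself when the round number advances. In preparing round $\rho$, the owner *corrects* each $v$ whose score happens to be $\rho$ by incrementing $N_{v,G-1}$.

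In both modules, an audit is a single scan, and the operations are as follows.

```
put(v): scan;
        if (flag v was seen down)
            set the cell that raises it, as computed from the scan;

get():  scan;
        return the largest v whose flag was seen up, or ⊥ if none;
```

**Theorem 2.** *The plain module has capacity $\Lambda=r^2d^2$, rate at most $2+8/r$, and time $O(rd(r+\log d))$. The clocked module has capacity $r(r-3)(rD^2)^2$, rate $1+O(1/r)$, and time $O(r^2D^2(r+\log D))$.*

*Proof.* The state at the start of a round determines, for each $v$, one cell $c_v$ that raises flag $v$. We claim that no other cells are set during the round. As long as this holds, the blocks belonging to $v$ change only at $c_v$, so a scan sees either their old state or their new state. A put that sees the old state sets $c_v$, and one that sees the new state sets nothing. The claim follows by induction. A scan thus sees flag $v$ up if $c_v$ was set before it began, and only if $c_v$ was set before it ended. This gives M1 and M2.

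In the plain module, a unit of wear causes two increments. The bank accommodates $r^2ku=2\Lambda$ increments and has $2(r+1)(r+2)d^2\leqslant(2+8/r)\Lambda$ cells.

In the clocked module, a correction before round $\rho$ leaves the score at $\rho-1$, and a put in round $\rho'$ leaves it at $\rho'$. Two corrections of one value are therefore at least $G-1$ rounds apart. While the wear is below $W=r(r-3)k^2$, fewer than $W$ rounds have ended. The number of increments before the next round is then at most

$$W+D\Big(1+\frac{W}{G-1}\Big)\leqslant W+D+\frac{2W}{r}\leqslant r^2k^2 .$$

The bank accommodates these and has $(r+1)(r+2)k^2$ cells. Both time bounds are those of a scan. ∎

These modules are slow when there are many values. We now speed them up by recursive indexing, using the index cells of Jiang and Bruck [9] and halving the number of digits in the manner of van Emde Boas [7].

**Recursive module $\mathcal M_j$:** This module has $d^j$ values and capacity $\Lambda^j$. Let $\mathcal M_1$ be the plain module. For $j\geqslant2$, let $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$. Then $\mathcal M_j$ is a product whose upper register is a copy of $\mathcal M_a$ and whose $d^a$ lower registers are copies of $\mathcal M_b$. These are drawn from a pool of $\Lambda^b$ copies of $\mathcal M_a$ and a pool of $\Lambda^a+d^a$ copies of $\mathcal M_b$. For each of the $d^a+1$ registers, the owner keeps a log naming the copy currently in use.

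To audit $\mathcal M_j$, the owner audits the upper register, and then each lower register whose index was found there. The other lower registers were not accessed. To reset $\mathcal M_j$, the owner resets each audited copy or, if that copy is retired, opens a fresh one and updates the log.

**Theorem 3.** *The module $\mathcal M_c$ has capacity $\Lambda^c$, rate at most $(2+24/r)c$, and time*

$$O\big(crd(r+\log d)+c\log c\,\log\Lambda\big). \tag{3}$$

*Proof.* The logs do not change during a round, so Lemma 1 applies. The total wear of either pool is at most that of $\mathcal M_j$. While the latter is below $\Lambda^j$, fewer than $\Lambda^b$ upper copies and fewer than $\Lambda^a$ lower copies have been retired. Hence the pools suffice, and the logs need room for at most $\Lambda^b+d^a\Lambda^a\leqslant2d^a\Lambda^b$ items. Each item takes at most $j\log\Lambda+2\leqslant5a\sqrt\Lambda$ cells.

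We show by induction that the rate satisfies $\sigma_j\leqslant2j+(24j-16)/r$, which is at most $3j$. For $j=1$, this is Theorem 2. For $j\geqslant2$, we have $\sigma_b\leqslant3b\leqslant6a$ and $a(d/\Lambda)^a\leqslant d/\Lambda$, so

$$\sigma_j\leqslant\sigma_a+\sigma_b+\Big(\frac d\Lambda\Big)^a\big(6a+10a\sqrt\Lambda\big)\leqslant\sigma_a+\sigma_b+\frac{16}r .$$

Finally, the time satisfies $T_j\leqslant T_a+T_b+O(j\log\Lambda)$, which gives (3). ∎

**Remark.** Any of these modules can be **stretched** by a factor $L$: use $L$ copies in succession, with a tape counting the retired ones. This multiplies the capacity by $L$, adds at most $1/r$ to the rate, and adds $O(\log L)$ to the time.

## IV. Nearly Optimal Registers

An asynchronous system provides no quiet periods, so we must create them. Each process will own several tables of modules. Processes announce which table they are using, and an owner recycles a table only when nobody has announced it. This is the method of hazard pointers [11], applied to private pools as in [1]. Announcements consume cells, so we make the tables long enough for announcements to be rare.

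Let $D=rm$. A module will store pairs $(s,v)$ in lexicographic order, where $s\in\{1,\ldots,r\}$ is a **stamp** and $v$ is a register value. If $R=1$, take the clocked module. If $R=2c$, take $\mathcal M_c$ with $d=\lceil D^{1/c}\rceil$. In either case, stretch it by $n^4D^2$. By Theorems 2 and 3, the resulting module has rate $\sigma=(1+O(1/r))R$, capacity $W=(nmr^R)^{O(1)}$ with $W\geqslant n^4D^2$, and time $T$ with

$$T+\log W=O\big(\log n+r^5(m^{2/R}+\log R)\log m\big). \tag{4}$$

Define

$$K=W,\qquad E=rn^2W,\qquad t_0=rKE,\qquad Z=K(\sigma W+2),$$

$$J=\left\lceil\frac{(\sigma+2/r)\,t_0}{(r-1)Z}\right\rceil+5n^2=O(rn^2).$$

The memory is divided into identical **pages**, numbered $0,1,2,\ldots$, each of which will serve at least $t_0$ writes. Every record and log item below has $O(\log W)$ bits.

**Heap:** Most of a page consists of $J+n$ **chunks** of $rZ$ cells. One chunk is reserved for each process and is its first *current* chunk in that page. The other $J$ are handed out on request.

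**Tables:** In every page, each process owns $n+1$ tables. A table has $K$ **rows**, each holding a module, and a tape stored in segments of $K$ cells. The owner carves modules and segments out of its current chunk as needed. A log for each row gives the address of its present module. For a **position** $i\geqslant1$, we write `row(i)` for the module in row $i\bmod K$, used with round number $\lfloor i/K\rfloor$.

**Directory:** An **entry** is a triple $x=(\pi,e,p)$ consisting of a page, an *epoch* $e\in\{1,\ldots,E\}$, and a process. Entries are ordered lexicographically. Each has a **record** in page $\pi$, written once by $p$. The record holds a value $v_x$, the name of one of $p$'s tables, a starting position $i_x$, and the addresses of the at most two segments containing tape cells $i_x+1,\ldots,i_x+K$.

The directory is a max register of entries, obtained from Lemma 1. Its lower register for page $\pi$ is the register of [2] over the pairs $(e,p)$. Its upper register is a tape with one cell in each page, whose length gives the page number; putting $\pi>0$ sets the cell in page $\pi-1$. A process searches this tape by doubling from the last length it saw. An empty directory returns the special entry $x_0=(0,0,0)$.

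**Announcements:** In every page, each process has a log in which it announces entries of that page, each entry at most once.

Both register operations begin with the following procedure.

**Locating procedure $\mathcal L$:** The output is either a tuple $(x,i,s,v)$ or the message "overtaken by $y$."

```
x = directory.get();
if (x == x_0) return (x_0, K, r, 0);      // with i_{x_0} = 0
announce x, unless this process has already done so;
y = directory.get();
if (y ≠ x) return "overtaken by y";
read the record of x;
i = length of its table's tape, searched in [i_x, i_x + K];
if (i == i_x) (s,v) = (r, v_x); else (s,v) = row(i).get();
return (x, i, s, v);
```

**Register operations:**

```
read():   run L;
          if (overtaken by y) return v_y; else return v;

write(w): run L;
          if (overtaken) return;
          if (s < r) row(i).put(s+1, w);
          else if (i < i_x + K)
              { row(i+1).put(1, w); set tape cell i+1; }
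          else run the transition procedure;   // x is spent
```

**Transition procedure $\mathcal T$:** Suppose that process $p$, while writing $w$, finds an entry $x$ with page $\pi$ and epoch $e$ to be spent.

1. If $e<E$ and $p$'s current chunk in page $\pi$ has fewer than $Z$ uncarved cells, abandon it and request a new one. If $e=E$ or the request fails, let $y=(\pi+1,1,p)$. Otherwise, let $y=(\pi,e+1,p)$.
2. Read the latest announcements of all $n$ processes in the page of $y$. Choose one of $p$'s $n+1$ tables in that page that belongs to none of the entries read.
3. If this table is new, open its $K$ modules. Otherwise, find the length of its tape and audit the rows at the positions reached under its last entry. Reset each of these modules, or open a replacement if it is retired.
4. Let $i_y$ be the length of the tape, and provide segments for the next $K$ tape cells. Write the record of $y$, with $v_y=w$, and put $y$ in the directory.

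A transition carves at most $Z$ cells. By M2, the entries put by one process have strictly increasing pairs $(\pi,e)$.

It remains to specify requests. We choose chunks by rank, as in renaming algorithms [4], [6].

**Request procedure:** Each of the $J$ unreserved chunks has a *taken* cell, and each process has a log of *bids*. Process $p$ makes attempts until one succeeds or the request fails. In its $\alpha$-th attempt in the page, it reads all the taken cells. If fewer than $2n^2$ are clear, the request fails. Otherwise, it bids for the chunk of rank $2n(p-1)+(\alpha\bmod 2n)+1$ among those seen clear. It then reads the latest bids of the other processes and, after that, the chunk's taken cell. If none of these bids names the chunk and the cell is clear, it sets the cell and acquires the chunk.

**Lemma 4.** *No chunk is acquired twice, and a process makes $O(nJ)$ attempts in a page.*

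*Proof.* Suppose that $p$ and $q$ acquire the same chunk, and that $p$ completed its successful bid first. Then $q$ read a later bid of $p$. This bid was made after $p$ set the taken cell, so $q$ saw that cell set, a contradiction.

Now consider $2n$ consecutive attempts in which $p$ bids, and suppose that no taken cell changes during them. Then $p$ bids for $2n$ distinct free chunks. Attempts that other processes begin in this period use different ranks in the same set. Hence another process can obstruct $p$ only through its latest bid at the start of the period and through the attempt it then had in progress. This accounts for at most $2(n-1)$ chunks, so $p$ acquires a chunk and a taken cell does change. There are only $J$ such changes, and after a failed request $p$ makes no more attempts in the page. ∎

**Lemma 5.** *Once a table is chosen in Step 2, no process accesses it under an earlier entry, and all operations that did so have ended.*

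*Proof.* Let $x'$ be an earlier entry with this table. Process $p$ itself put $x'$ in the directory, so $x'\leqslant x$, and $x'$ lies in the page of $x$. Since $p$ has announced $x$, the choice of table gives $x'<x$.

Suppose that a process $q$ at any time passes the test in $\mathcal L$ with entry $x'$. By M2, its second get began before the end of $p$'s first get. Its announcement of $x'$ was therefore complete before Step 2. As $p$ did not read this announcement, it read a later one. The entries obtained by $q$ never decrease, so $q$ had by then finished its last operation under $x'$. ∎

It follows that the modules are used as Section III requires. Indeed, under one entry each row serves at most one position. At the next transition on that table, the positions that received a put are exactly those newly covered by the tape, and the remaining rows were not accessed.

**Lemma 6.** *The register is atomic.*

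*Proof.* We order operations by keys, as in [13]. Take a finite execution and let its pending operations run to completion, one after another. Call $(y,i_y,r,v_y)$ the *base key* of an entry $y$. Assign keys, ordered lexicographically, as follows.

▶ A read receives the tuple it located or, if overtaken by $y$, the base key of $y$.

▶ A write that puts $(s,w)$ at position $i$ under entry $x$ receives $(x,i,s,w)$.

▶ A write that puts $y$ in the directory receives the base key of $y$.

▶ A write of $w$ overtaken by $y$ receives $(y,-1,0,w)$.

A fictitious initial write receives $(x_0,K,r,0)$. The last component of a key is always the value read or written. A table's tape cell is set only after a put at that position has ended, so the get on `row(i)` in $\mathcal L$ never returns $\bot$. By M1, every read therefore shares its key with a write.

Suppose that an operation $A$, with key $(x,i,s,v)$, ends before $B$ begins. We claim that $B$'s key is at least $A$'s, and strictly larger if $B$ is a write. Since $A$ put $x$ in the directory or obtained it there, $B$'s first get returns at least $x$. The claim is immediate if this get returns a larger entry, if $B$ is overtaken, or if $x=x_0$.

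Otherwise, $B$ locates some $(x,i',s',v')$, which is at least the base key of $x$. If $i\leqslant i_x$, this base key is at least $A$'s key. If $i>i_x$, then $A$ saw or set tape cell $i$, so $i'\geqslant i$; and if $i'=i$, then $(s',v')\geqslant(s,v)$ by M2. Thus the located tuple is at least $A$'s key. A read receives that tuple, while a write receives a larger one, which proves the claim.

Now order the operations by key, placing writes before reads with the same key and breaking other ties by starting time. The claim shows that non-overlapping operations keep their order. The last write before any read has the same key as that read, and hence the same value. ∎

**Theorem 7.** *Let $0<\varepsilon\leqslant1/2$, and let $R$ be $1$ or a positive even integer not exceeding $2\lceil\log m\rceil$. For a suitable $r=\Theta(1/\varepsilon)$, the atomic register described above has rate $(1+\varepsilon)R$ and cost*

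$$\tau=O\big(\log n+\varepsilon^{-5}(m^{2/R}+\log R)\log m\big), \tag{5}$$

*with additive term $\Delta=(nm/\varepsilon^R)^{O(1)}$. In an execution with at most $t\geqslant2$ writes, every read ends within $O(\tau+\log t)$ steps and every write within $O(\Delta+\log t)$ steps.*

*Proof.* We first bound the size $P$ of a page. Since $n^2rZ\leqslant3\sigma t_0/r$, the heap has $(J+n)rZ=(1+O(1/r))\sigma t_0$ cells. A row takes part in at most $E$ rounds, each adding at most $D$ to the wear, so its log needs room for $1+ED/W$ items. The row logs thus take $O(rn^4DW\log W)$ cells. The directory, records, and announcements take $O(n^2E\log W)$ cells. By Lemma 4, all requests in a page together need $O(r^2n^6\log W)$ cells and steps. Because $n^2D\leqslant\sqrt W$, each of these three quantities is $O(rn^2W^2)=O(t_0/r)$. Hence

$$P=\big(1+O(1/r)\big)R\,t_0. \tag{6}$$

Charge each write that performs a put on a row to the page of that row. We claim that no cell of page $\pi+1$ is set until $t_0$ writes have been charged to page $\pi$. The first process to enter page $\pi+1$ does so for one of two reasons.

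The first is that it finds an entry of epoch $E$ spent. An entry of epoch $e+1\geqslant2$ is created only after one of epoch $e$ is spent, so all $E$ epochs have spent entries. Under a spent entry, each of the $r$ stamps has been put at each of the $K$ positions. This gives $rKE=t_0$ distinct writes.

The second is that a request fails. Then at least $J-2n^2$ chunks have been acquired, and all but $n$ of them have been abandoned. Each abandoned chunk has at least $(r-1)Z$ carved cells, so the number of carved cells is at least

$$(J-2n^2-n)(r-1)Z\;\geqslant\;(\sigma+2/r)\,t_0+2n^2Z. \tag{7}$$

On the other hand, let $t'$ writes have been charged to the page. The retired modules occupy at most $\sigma t'$ cells. Under each of the at most $nE$ entries, every position reached except the last has received $r$ stamps, so the table tapes have total length at most $t'/r+nE$. The present modules and the unused parts of segments occupy at most $Z$ cells per table. Since $nE\leqslant t_0/r$, the number of carved cells is at most

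$$(\sigma+1/r)\,t'+t_0/r+2n^2Z. \tag{8}$$

Comparing (7) with (8) gives $t'\geqslant t_0$ and proves the claim. Thus $t$ writes use at most $t/t_0+1$ pages, and the rate follows from (6).

Next, we count steps. Apart from transitions and searches of the directory's tape, an operation takes $O(T+\log W)$ steps. Those searches take $O(1)$ steps per operation plus $O(n)$ per page. Audits take at most $T$ steps per put. Opening modules, resetting them, and updating row logs set each cell at most once, for at most $P$ steps per page. Requests were bounded above, and the rest of a transition takes $O(n\log W)$ steps, with at most $nE$ transitions per page. The total is

$$O\big((T+\log W)N+(t/t_0+1)P\big),$$

and (5) follows from (4) and (6).

Finally, a single search of the directory's tape takes $O(\log t)$ steps, a single transition takes $W^{O(1)}$ steps, and reads perform no transitions. ∎

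**Remark.** If a bound $t$ is given, as in the compact constructions of [3], the register is wait-free and the memory can be truncated after $(1+\varepsilon)Rt+\Delta$ cells. Suppose also that $m\leqslant(\log t)^{1/3}$ and $n\leqslant t^\gamma$, for a small absolute constant $\gamma>0$. Then $R=1$ and $\varepsilon=(\log t)^{-1/20}$ give $t+o(t)$ cells together with $O(\log t)$ steps per operation, amortized over any execution with $t$ writes.

## V. Lower Bounds

The bounds in this section use only **sequential** executions, in which operations do not overlap. The counting in the second part resembles that of Chaudhuri and Welch [5] for registers built from rewritable bits.

**Theorem 8.** *Let $t\geqslant n$. Suppose that every sequential execution with $t$ writes sets at most $Rt$ cells and takes on average at most $\tau$ steps per operation. Then $\tau\geqslant\frac13\log(n-1)$. Moreover, for all integers $a>R-1$ and $h\geqslant2\tau(a+1)/(a+1-R)$,*

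$$m\leqslant\sum_{i=0}^{a}\binom hi. \tag{9}$$

*Proof.* For the first part, assume $n\geqslant3$ and let $\ell=\lfloor\log(n-2)\rfloor$. One process writes $1$ and $0$ alternately. After each write, we go through the other processes and let each perform a read if and only if that read would take more than $\ell$ steps.

Suppose that a reader is passed over on $2^\ell+1$ consecutive occasions. Its private state does not change, and it has at most $2^\ell$ complete runs of at most $\ell$ steps. So two occasions would produce the same run. Every cell that this run reads before setting it has the same content on both occasions, and hence at all times between them. The run would therefore be the same on two consecutive occasions, although the correct answers differ. This is impossible.

Since $2^\ell+1\leqslant n-1$, there are at least $(n-1)\lfloor t/(n-1)\rfloor\geqslant t/2$ reads. Each takes at least $\ell+1\geqslant\log(n-1)$ steps, and the first part follows.

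For the second part, let a writer and a reader take turns, and consider the moment before a write. Call a value $v$ *cheap* if writing it changes at most $a$ cells and the ensuing read takes at most $h$ steps. That read is determined by the steps at which it first accesses a cell and finds it newly set. These form a subset of $\{1,\ldots,h\}$ of size at most $a$, and different values give different subsets.

If (9) fails, we can therefore always write a value that is not cheap. At most $Rt/(a+1)$ of the $t$ writes change more than $a$ cells. All the others are followed by reads of more than $h$ steps. The total exceeds $ht(a+1-R)/(a+1)\geqslant2\tau t$ steps for $2t$ operations, a contradiction. ∎

Taking $a=0$ shows that $R\geqslant1$. Taking $a=1$ shows that $R\leqslant3/2$ forces $m\leqslant\lceil8\tau\rceil+1$. In particular, $t+o(t)$ cells and $O(\log t+\log n+\log m)$ amortized steps cannot be achieved together when $m=\omega(\log t)$ and $n\leqslant t$.

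**Corollary 9.** *Every implementation of finite rate has cost $\Omega(\log n+\log m)$, and (2) holds in the stated range.*

*Proof.* For large $t$, the additive term $\Delta$ is absorbed by arbitrarily small increases in the rate $R$ and the cost $\tau$, so Theorem 8 applies. Take $a=\lfloor2R\rfloor$ and $h=\lceil4\tau\rceil$. Then (9) gives $m\leqslant2^h$, which together with the first part of Theorem 8 proves the first assertion. With $\theta=(\ln m)/(2h)<1$, it also gives

$$m\leqslant\theta^{-a}(1+\theta)^h\leqslant\theta^{-a}\sqrt m .$$

Hence $R\geqslant\ln m\big/\big(4\ln(2h/\ln m)\big)$. Together with $R\geqslant1$, this is the lower bound in (2).

For the upper bound, let $z=\sqrt{\tau/\log m}$, and apply Theorem 7 with $\varepsilon=1/2$ and $R=2\lceil\log m/\log z\rceil$. If $C$ is large enough, then $z\geqslant2$, so this $R$ is admissible. Since $m^{2/R}\leqslant z$, the cost is $O(\log n+\tau/z+\log m\log\log4m)$, which is at most $\tau$ for large $C$. ∎
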